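\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\bL}{\mathbf L}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title[K\"ahler-Ricci flow on Fano $\bG$-manifolds]{A short proof that K\"ahler-Ricci flow on a Fano $\bG$-manifold has a horosymmetric limit}
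\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Tian and Zhu: the Gromov-Hausdorff limit of K\"ahler-Ricci flow on a Fano $\bG$-manifold is a $\mathbb Q$-Fano horosymmetric variety with a singular K\"ahler-Ricci soliton, and it is the central fiber of a $\mathbb C^*$-degeneration induced by the Cartan torus. Starting from the Hamilton-Tian conjecture, we identify the limit by Schur's lemma and the KAK-decomposition of one sequence of points. An integration by parts then gives the convergence of the whole flow after torus transformations. It also determines the limit and its soliton vector field from the moment polytope.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler-Ricci (KR) soliton on a Fano manifold $M$ is a K\"ahler metric with ${\rm Ric}(\omega)-\omega=L_V\omega$ for a holomorphic vector field (HVF) $V$. It is K\"ahler-Einstein (KE) when $V=0$. Many Fano manifolds carry no soliton, and one deforms them by the normalized KR flow
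\begin{align}\label{KRF}
\frac{\partial\omega(t)}{\partial t}=-{\rm Ric}(\omega(t))+\omega(t),\qquad \omega(0)=\omega_0\in2\pi c_1(M),
\end{align}
which exists for all time \cite{Cao}. By the solution of the Hamilton-Tian (HT) conjecture \cite{Bam, CW, WZ1}, the flow subconverges in the Gromov-Hausdorff (GH) topology to a singular KR soliton on a $\mathbb Q$-Fano variety $M_\infty$. This limit depends only on $M$ \cite{CSW, HL, WZ2}. The problem is to say what it is.

Let $\bG$ be the complexification of a compact connected Lie group $\bK$. A \emph{$\bG$-manifold} is a smooth projective $\bG\times\bG$-equivariant compactification of $\bG$. Delcroix found a barycenter criterion for KE metrics and solitons on Fano $\bG$-manifolds \cite{Del1, Del2}, and Li, Tian and Zhu showed that $M_\infty$ can be singular \cite{LTZ}. Tian and Zhu then proved that $M_\infty$ is \emph{horosymmetric}. This means that it has an open orbit which is a homogeneous bundle of symmetric spaces over a flag manifold \cite{Del3}.

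In this paper we give a simpler proof of their result \cite[Theorem 1.2]{TZ}. Each set $I$ of simple roots defines a relatively open face $C_I$ of the closed Weyl chamber and a horosymmetric space $\bN_I$ (see Section 2).

\begin{theo}[Tian-Zhu]\label{main}
The GH limit $M_\infty$ of \eqref{KRF} on a Fano $\bG$-manifold $M$ is a $\mathbb Q$-Fano horosymmetric variety which admits a singular KR soliton. More precisely, there is a set $I$ of simple roots with the following properties.

1) $M_\infty$ is a compactification of $\bN_I$. It is the central fiber of the $\bG\times\bG$-equivariant $\mathbb C^*$-degeneration of $M$ induced by any rational element of $C_I$.

2) If $\omega_0$ is $\bK\times\bK$-invariant, then after Cartan torus transformations $\omega(t)$ converges, as $t\to\infty$, locally smoothly in the Cheeger-Gromov topology to a KR soliton $\omega_{KS}$ on $\bN_I$. The completion of $(\bN_I,\omega_{KS})$ is $M_\infty$.

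3) The soliton HVF of $\omega_{KS}$ is generated by an element $Y\in\overline{C_I}$. Thus $M_\infty$ is the central fiber of the $\mathbb C^*$-degeneration induced by $Y$, after an arbitrarily small modification of $Y$ to a rational element of $C_I$.
\end{theo}

\begin{rem}\label{reading}
In general $Y$ is irrational and generates no $\mathbb C^*$-action. In \cite[Section 5.2]{TZ} the degeneration induced by $Y$ is obtained by a rational modification, as in 3). One can also read the last sentence of \cite[Theorem 1.2]{TZ} more strongly: if $Y\ne0$, the real degeneration along $Y$ itself has limit $M_\infty$ (cf. \cite[Remark 1.2]{WZ3}). We show that this holds equivariantly if and only if $Y\in C_I$, which is a condition on the moment polytope (Remark \ref{unperturbed}). We do not prove that $Y\neq0$ forces $Y\in C_I$. As far as we can see, the argument of \cite{TZ} does not give this either.
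\end{rem}

The proof in \cite{TZ} derives local a priori estimates for a real Monge-Amp\`ere (MA) flow. It then constructs a second soliton on the expected limit by the variational method, and identifies the two limits by K-stability. F. Wang and Zhu \cite{WZ3} extended the degeneration statement to all spherical Fano manifolds. Their work is the closest to ours. It uses equivariant Kodaira embeddings, the two-step degeneration of \cite{CSW}, Luna's slice theorem and the classification of equivariant degenerations. An algebraic route through $\mathbb R$-test configurations, based on \cite{HL}, is due to Li-Li \cite{LL} and Li-Zhou \cite{LZh}. These later approaches do not address the convergence in 2).

We keep the equivariant Kodaira embeddings and need none of the other tools. Our inputs on the flow are the HT conjecture with Perelman's estimate and, for non-invariant $\omega_0$ only, the independence of the initial metric. The proofs in \cite{TZ, WZ3} use these as well.

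The main observation is the following. By Schur's lemma, the embedding given by $\omega(t)$ is $g\mapsto[a_\lambda(t)R_\lambda(g)]$, where the $R_\lambda$ are fixed irreducible representations. Approximate one general point of the limit by points $g_i=k_i\exp(z_i)k_i'$. Taking operator norms shows that $a_\lambda(t_i)$ is $e^{-\la\lambda,z_i\ra}$ up to a common factor and bounded errors. The limit is then an explicit orbit closure, and $I$ is the set of simple roots which stay bounded on $z_i$.

Several other ingredients are borrowed. The diagonal form of the embeddings appears in \cite{LZ}. The limit orbits are those of the idempotents in Vinberg's semigroup \cite{Vin, AB}. The points $x_t$ of Section 3 come from \cite{WxZ, Del1}, and the idea that their velocity is the soliton field comes from \cite{Zhu, TZ}. The barycenter identity is Delcroix's \cite{Del1}, and the description of $Y$ as a minimizer is in \cite{LL, WZ3}. Our uniqueness argument is a form of McCann's displacement convexity \cite{Mc}; for the toric uniqueness theorem see \cite{BB, CK}.

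Section 2 fixes the algebraic models, and Section 3 states an explicit form of Theorem \ref{main}. We identify the limit in Section 4 and prove the convergence in Section 5.

\section{$\bK\times\bK$-invariant metrics and horosymmetric spaces}

Let $n=\dim\bG$ and let $\bT$ be the complexification of a maximal torus of $\bK$. Let $\mathfrak M$ be its character lattice, $\fa$ the real span of its cocharacters, and $r=\dim\fa$. We fix positive roots $\Phi_+$, with simple roots $\Delta$, half sum $\rho$ and open Weyl chamber $\fa_+$. For a dominant $\lambda\in\mathfrak M$, let $R_\lambda$ be the irreducible representation of highest weight $\lambda$, on a space $V_\lambda$ with a $\bK$-invariant Hermitian product. By the KAK-decomposition, every $g\in\bG$ is $k\exp(x)k'$ with $k,k'\in\bK$ and $x\in\overline{\fa_+}$. The operator norm of $R_\lambda(g)$ is then
\begin{align}\label{norm}
\|R_\lambda(g)\|=e^{\la\lambda,x\ra}.
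\end{align}

\subsection{Invariant metrics on $\bG$-manifolds}

A bi-invariant holomorphic $n$-vector $s_0$ trivializes $K_M^{-1}$ over $\bG$, so sections of $K_M^{-m}$ become functions on $\bG$. There is a rational polytope $P_+$ with non-empty interior in the dominant chamber, the \emph{moment polytope}, such that $H^0(M,K_M^{-m})$ is spanned by the matrix entries of the $R_\lambda$ with $\lambda\in\Lambda=mP_+\cap\mathfrak M$ (see \cite{AK, Del1}). We take $m$ so large that $K_M^{-m}$ is very ample, $\Lambda$ contains a regular weight, and the differences of elements of $\Lambda$ generate $\mathfrak M$.

Put $E=\bigoplus_{\lambda\in\Lambda}{\rm End}(V_\lambda)$. Each family $a=(a_\lambda)$ of positive numbers gives a $\bG\times\bG$-equivariant embedding
$$\iota_a:M\to\mathbb P(E),\qquad \iota_a(g)=[a_\lambda R_\lambda(g)]_{\lambda\in\Lambda}\quad(g\in\bG).$$

Let $\omega\in2\pi c_1(M)$ be a $\bK\times\bK$-invariant K\"ahler metric, and choose an invariant Hermitian metric on $K_M^{-1}$ with curvature $\omega$. The $L^2$-product on $H^0(M,K_M^{-m})$ is invariant. The summands of this space are irreducible and pairwise non-isomorphic under $\bK\times\bK$. So by Schur's lemma, \emph{the Kodaira embedding by a suitable orthonormal basis is one of the maps $\iota_a$}.

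On $\bG$ we have $\omega=\ddbar\phi$ with $\phi=-\log|s_0|^2$. Set $\psi(x)=\phi(\exp x)$ for $x\in\fa$. By \cite{Del1}, $\psi$ is Weyl-invariant, $\nabla^2\psi>0$, and $\nabla\psi$ maps $\fa_+$ diffeomorphically onto the interior of $2P_+$. Moreover, at $\exp(x)$ with $x\in\fa_+$,
\begin{align}\label{MA}
\omega^n=C\,\frac{\pi(\nabla\psi)\det\nabla^2\psi}{J(x)}\,dV_{\bG},
\end{align}
where $dV_\bG$ is the Haar measure, $\pi(y)=\prod_{\beta\in\Phi_+}(\beta,y)^2$ and $J(x)=\prod_{\beta\in\Phi_+}\sinh^2\la\beta,x\ra$.

\subsection{The horosymmetric spaces $\bN_I$}

For $I\subset\Delta$, let $\Phi_I^+$ be the set of positive roots spanned by $I$, and put
\begin{align*}
\fa_I&=\{x\in\fa\,|\,\la\alpha,x\ra>0,\ \forall\alpha\in I\},\qquad
\fz_I=\{x\in\fa\,|\,\la\alpha,x\ra=0,\ \forall\alpha\in I\},\\
C_I&=\{x\in\fz_I\,|\,\la\alpha,x\ra>0,\ \forall\alpha\in\Delta\setminus I\}.
\end{align*}
Let ${\rm pr}_I:\fa\to\fz_I$ be the projection along the coroots of $I$. Let $\bQ=\bL\bU$ be the standard parabolic subgroup whose Levi factor $\bL$ has simple roots $I$, and let $\bQ^-=\bL\bU^-$ be the opposite one. Define
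$$\bH_I=\{(lu,lu^-)\,|\,l\in\bL,\ u\in\bU,\ u^-\in\bU^-\},\qquad\bN_I=(\bG\times\bG)/\bH_I,$$
with base point $o$. The space $\bN_I$ has dimension $n$. It fibers over $\bG/\bQ\times\bG/\bQ^-$ with fiber the symmetric space $(\bL\times\bL)/{\rm diag}\,\bL$, so it is horosymmetric. We identify $\bT$ with the orbit $(\bT\times1)o$.

Let $\Pi_\lambda$ be the orthogonal projection of $V_\lambda$ onto the sum $V_\lambda^I$ of the weight spaces with weights in $\lambda-\mathbb ZI$. Every weight of $V_\lambda$ is $\lambda$ minus a sum of simple roots. Hence, for $\xi_i\in\fz_I$,
\begin{align}\label{projector}
e^{-\la\lambda,\xi_i\ra}R_\lambda(\exp\xi_i)\to\Pi_\lambda\qquad\text{if }\la\alpha,\xi_i\ra\to\infty\text{ for all }\alpha\in\Delta\setminus I.
\end{align}

\begin{lem}\label{orbit}
For positive numbers $c=(c_\lambda)$, the formula
$$\iota^I_c((g,g')o)=[c_\lambda R_\lambda(g)\Pi_\lambda R_\lambda(g')^{-1}]_{\lambda\in\Lambda}$$
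defines an embedding of $\bN_I$ into $\mathbb P(E)$.
\end{lem}

\begin{proof}
We must show that $[c_\lambda\Pi_\lambda]$ has stabilizer $\bH_I$. The group $\bL$ commutes with $\Pi_\lambda$, and $R_\lambda(u)\Pi_\lambda=\Pi_\lambda=\Pi_\lambda R_\lambda(u^-)$. So $\bH_I$ fixes the point.

Conversely, suppose that $(g,g')$ fixes it, and take a regular $\lambda\in\Lambda$. Then $g$ preserves $V_\lambda^I$ and $g'$ preserves its orthogonal complement. The stabilizer of $V_\lambda^I$ contains $\bQ$. It equals $\bQ$, because for $\alpha\in\Delta\setminus I$ the root vector of $-\alpha$ moves the highest weight vector out of $V_\lambda^I$. Thus $g=lu$ and, taking adjoints, $g'=l'u^-$.

Now $z=ll'^{-1}$ acts on all the $V_\lambda^I$ by one and the same scalar. For regular $\lambda$, it fixes every $\bL$-translate of the highest weight line. So it lies in every Borel subgroup of $\bL$, hence in $\bT$. Then $\lambda(z)$ is independent of $\lambda\in\Lambda$, and $z=1$ by the choice of $m$.
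\end{proof}

Let $X_I$ be the closure of $\iota^I_1(\bN_I)$. The closure of $\iota_c^I(\bN_I)$ is equivariantly projectively equivalent to $X_I$ for every $c$.

\subsection{Torus transformations and degenerations}

Since $\bG=\bK\bQ=\bK\bQ^-$, every point of $\bN_I$ is $(kl,k')o$ with $k,k'\in\bK$ and $l\in\bL$. The triple $(k,l,k')$ is unique up to replacing it by $(kk_1^{-1},k_1lk_2^{-1},k'k_2^{-1})$ with $k_1,k_2\in\bK\cap\bL$. For $\xi\in\fz_I$ the element $\exp\xi$ is central in $\bL$. So
$$F_\xi:\bN_I\to\bG\subset M,\qquad F_\xi((kl,k')o)=kl\exp(\xi)k'^{-1},$$
is a well-defined smooth $\bK\times\bK$-equivariant map. On $\bT$ it is the translation by $\exp\xi$, and we call it a \emph{Cartan torus transformation}. By the KAK-decomposition of $\bL$, each compact subset of $\bN_I$ lies in the $\bK\times\bK$-orbit of a compact subset of $\exp\fa$.

For $\xi\in\overline{\fa_+}$, let $\sigma_\xi(s)$ act on ${\rm End}(V_\lambda)$ by the scalar $e^{-s\la\lambda,\xi\ra}$. The \emph{degeneration induced by $\xi$} is the family $\sigma_\xi(s)\iota_1(M)$, and its central fiber is the limit in the Hilbert scheme as $s\to\infty$. If $\xi$ is rational, a positive multiple of it is a cocharacter. With $\tau=e^{-s}$ we then get a $\bG\times\bG$-equivariant $\mathbb C^*$-degeneration.

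\section{Reduced K\"ahler-Ricci flow}

We first state the two results on \eqref{KRF} that we use. They hold on every Fano manifold. Let $h_t$ be the Ricci potential, defined by ${\rm Ric}(\omega(t))-\omega(t)=\ddbar h_t$ and $\int_M(e^{h_t}-1)\omega(t)^n=0$.

\begin{theo}[Perelman's estimate and the HT conjecture]\label{HT}
The functions $h_t$ are uniformly bounded. For every sufficiently large and divisible $m$ the following holds. Let $t_i\to\infty$, and let $\iota_i$ be the embedding of $M$ by an $L^2$-orthonormal basis of $H^0(M,K_M^{-m})$ at time $t_i$. Then, after passing to a subsequence:

1) $\iota_i(M)$ converges in the Hilbert scheme to a $\mathbb Q$-Fano variety $X$, embedded by the complete linear system of $K_X^{-m}$.

2) $\omega(t_i)$ and $h_{t_i}$ converge smoothly on $X_{\rm reg}$ to a K\"ahler metric $\omega_\infty$ and its Ricci potential $h_\infty$. The field $\nabla^{1,0}h_\infty$ is holomorphic, and $\omega_\infty$ extends to a singular KR soliton on $X$.

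3) $(M,\omega(t_i))$ converges in the GH topology to the completion of $(X_{\rm reg},\omega_\infty)$.
\end{theo}

See \cite{ST} for the bound on $h_t$. For the rest see \cite{CW}, as summarized in \cite[Section 3.2]{CSW}, and \cite[Theorem 1.1 and Sections 3--4]{WZ1}. Near a point of $X_{\rm reg}$ the $\iota_i(M)$ are graphs over $X$ which converge smoothly, and 2) is meant in these graphs. So if $F_i$ are smooth maps into $M$ and $\iota_i\circ F_i$ converges locally smoothly to a map $F$ into $X_{\rm reg}$, then locally smoothly
\begin{align}\label{pullback}
F_i^*\omega(t_i)\to F^*\omega_\infty,\qquad h_{t_i}\circ F_i\to h_\infty\circ F.
\end{align}

\begin{theo}[\cite{HL, WZ2}]\label{indep}
The GH limit of \eqref{KRF}, with its structure of $\mathbb Q$-Fano variety, does not depend on the sequence of times or on $\omega_0\in2\pi c_1(M)$.
\end{theo}

From now on $M$ is a Fano $\bG$-manifold and $\omega_0$ is $\bK\times\bK$-invariant. Then so is $\omega(t)$. Let $\phi_t$, $\psi_t$ and $\iota_{a(t)}$ be its potentials and its embedding from Section 2.1, and write $h_t(x)$ for $h_t(\exp x)$. The volume forms $e^{h_t}\omega(t)^n$ and $e^{-\phi_t}dV_\bG$ on $M$ have the same Ricci form, so they are proportional. By \eqref{MA}, after adding a constant to $\phi_t$,
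\begin{align}\label{reduced}
e^{h_t}\pi(\nabla\psi_t)\det\nabla^2\psi_t=e^{-w_t}\quad\text{on }\fa_+,\qquad w_t=\psi_t-\log J.
\end{align}

Extended by zero, $e^{-w_t}$ is continuous, log-concave and integrable on $\fa$. Such a function decays exponentially. Hence $w_t$ has a minimum point $x_t\in\fa_+$, which is unique and smooth in $t$ because $\nabla^2w_t>0$. By \eqref{KRF}, $\partial_t\phi_t+h_t$ is constant on $M$. Differentiating $\nabla w_t(x_t)=0$ therefore gives
\begin{align}\label{velocity}
\nabla^2w_t(x_t)\,\dot x_t=\nabla h_t(x_t).
\end{align}

For $\xi\in\fa$, let $\nu_\xi$ be the probability measure on $2P_+$ proportional to $e^{\la y,\xi\ra}\pi(y)dy$. The function
$$\mathcal H(\xi)=\log\int_{2P_+}e^{\la y-4\rho,\xi\ra}\pi(y)\,dy$$
is strictly convex, and $\nabla\mathcal H(\xi)=\int y\,d\nu_\xi-4\rho$. We shall prove the following explicit form of Theorem \ref{main}.

\begin{theo}\label{explicit}
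The function $\mathcal H$ has a unique minimum point $Y$ on $\overline{\fa_+}$. Let $I$ be the set of simple roots that occur in $\nabla\mathcal H(Y)$ with non-zero coefficient, and put $\xi_t={\rm pr}_I(x_t)$. Then:

1) $Y\in\overline{C_I}$, and $\dot x_t\to Y$ as $t\to\infty$.

2) The maps $F_{\xi_t}$ are open embeddings on any given relatively compact open subset of $\bN_I$ for $t$ large. The pulled back complex structures converge to that of $\bN_I$, and $F_{\xi_t}^*\omega(t)$ converges locally smoothly to a KR soliton $\omega_{KS}$ whose HVF is generated by $Y$.

3) $(M,\omega(t))$ converges in the GH topology to the completion of $(\bN_I,\omega_{KS})$. The limit variety is $X_I$, and $\omega_{KS}$ extends to a singular KR soliton on it.

4) For every $\xi\in C_I$, the degeneration induced by $\xi$ has central fiber $X_I$.
\end{theo}

\section{Limits of Kodaira embeddings}

Fix $m$ as in Section 2.1 and Theorem \ref{HT}. Take a sequence $t_i\to\infty$ along which Theorem \ref{HT} holds for the embeddings $\iota_i=\iota_{a(t_i)}$, with limit $X\subset\mathbb P(E)$. In this section and the next, $I$ and $Y$ denote data attached to such a sequence. In Section 5.3 we show that they are those of Theorem \ref{explicit}.

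\begin{prop}\label{key}
After passing to a subsequence, there are $I\subset\Delta$, positive numbers $c=(c_\lambda)$, and $\xi_i\in\fz_I$ with $\la\alpha,\xi_i\ra\to\infty$ for all $\alpha\in\Delta\setminus I$, such that
$$\iota_i\circ F_{\xi_i}\to\iota_c^I\quad\text{locally smoothly on }\bN_I.$$
The variety $X$ is the closure of $\iota_c^I(\bN_I)$. In particular $X\cong X_I$ is horosymmetric.
\end{prop}

\begin{proof}
Since $X$ is irreducible and lies in no hyperplane, it has a point $[q_\lambda]$ with all $q_\lambda\neq0$. Since $\bG$ is dense in $M$, this point is a limit of points $\iota_i(g_i)$ with $g_i\in\bG$. Write $g_i=k_i\exp(z_i)k_i'$ with $z_i\in\overline{\fa_+}$. By \eqref{norm}, there are $b_i>0$ such that
$$b_i\,a_\lambda(t_i)\,e^{\la\lambda,z_i\ra}\to\|q_\lambda\|>0\qquad\text{for all }\lambda\in\Lambda.$$

Pass to a subsequence along which $\la\alpha,z_i\ra$ converges in $[0,\infty]$ for each $\alpha\in\Delta$. Let $I$ be the set of $\alpha$ for which the limit is finite, and put $\xi_i={\rm pr}_I(z_i)$. Then $z_i-\xi_i$ converges, so $b_ia_\lambda(t_i)e^{\la\lambda,\xi_i\ra}$ tends to some $c_\lambda>0$. By \eqref{projector},
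$$b_i\,a_\lambda(t_i)\,R_\lambda(\exp\xi_i)\to c_\lambda\Pi_\lambda.$$
Multiplying by $R_\lambda(kl)$ on the left and by $R_\lambda(k')^{-1}$ on the right gives $\iota_i\circ F_{\xi_i}\to\iota_c^I$. Hence $\iota_c^I(\bN_I)\subset X$. This orbit has dimension $n$ by Lemma \ref{orbit}, so it is dense in $X$.
\end{proof}

The proof shows that we may add to $\xi_i$ any convergent sequence in $\fz_I$, at the cost of changing $c$.

\begin{cor}\label{degeneration}
For this $I$ and every $\xi\in C_I$, the degeneration induced by $\xi$ has central fiber $X_I$.
\end{cor}

\begin{proof}
By \eqref{projector}, $\sigma_\xi(s)\iota_1(g\exp(s\xi)g'^{-1})\to\iota_1^I((g,g')o)$ as $s\to\infty$. So any limit point of $\sigma_\xi(s)\iota_1(M)$ in the Hilbert scheme contains $X_I$ as a closed subscheme. But $X_I$ is projectively equivalent to $X$, so it has the Hilbert polynomial of $\iota_1(M)$. The inclusion is therefore an equality.
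\end{proof}

Together with Theorems \ref{HT} and \ref{indep}, this already proves the first sentence and part 1) of Theorem \ref{main}.

\section{Proof of Theorem \ref{explicit}}

\subsection{The soliton on $\bN_I$}

We keep the sequence of Proposition \ref{key}. The open orbit $\iota_c^I(\bN_I)$ lies in $X_{\rm reg}$. Let $\omega$ and $h$ be the pull-backs of $\omega_\infty$ and $h_\infty$ to $\bN_I$. By \eqref{pullback}, they are the limits of $F_{\xi_i}^*\omega(t_i)$ and $h_{t_i}\circ F_{\xi_i}$, so they are $\bK\times\bK$-invariant. Put
$$J_I(x)=\prod_{\beta\in\Phi_I^+}\sinh^2\la\beta,x\ra\prod_{\beta\in\Phi_+\setminus\Phi_I^+}e^{2\la\beta,x\ra}.$$
The function $\log J_I$ is concave on $\fa_I$, and its gradient is invariant under translations by $\fz_I$.

\begin{prop}\label{limit}
After passing to a subsequence, the following hold.

1) $\psi_{t_i}(\cdot+\xi_i)-\psi_{t_i}(\xi_i)$ converges locally smoothly on $\fa$ to a Lipschitz function $\psi$ with $\nabla^2\psi>0$. This function determines $\omega$.

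2) The soliton HVF of $\omega$ is generated by some $Y\in\fz_I$, and $h=\la\nabla\psi,Y\ra+{\rm const}$ on $\fa$.

3) Put $w=\psi-\log J_I$ on $\fa_I$. Then $e^{-w}\le Ce^{-\epsilon|x|}$ for some $\epsilon>0$. The map $\nabla\psi$ is a diffeomorphism of $\fa_I$ onto the interior of $2P_+$. It carries the probability measure $\mu$ proportional to $e^{-w}dx$ to $\nu_Y$.

4) $x_{t_i}-\xi_i$ tends to the minimum point of $w$, and $\dot x_{t_i}\to Y$.
\end{prop}

\begin{proof}
1) Restricting $F_{\xi_i}^*\omega(t_i)\to\omega$ to $\bT$, we see that the Hessians of $\psi_{t_i}(\cdot+\xi_i)$ converge locally smoothly to a positive definite limit. The gradients are uniformly bounded, so $\psi$ exists along a subsequence.

It follows that the invariant functions $\phi_{t_i}\circ F_{\xi_i}-\psi_{t_i}(\xi_i)$ converge locally uniformly on $\bN_I$, to the invariant function $\phi$ with $\phi(\exp x)=\psi(x)$. By Proposition \ref{key}, the complex structures pulled back by $F_{\xi_i}$ converge locally smoothly to that of $\bN_I$. Hence $\omega=\ddbar\phi$ as currents.

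2) The field $\nabla^{1,0}h$ is holomorphic and $\bK\times\bK$-invariant, hence $\bG\times\bG$-invariant. Its value at $o$ is therefore fixed by ${\rm diag}\,\bL$. As an $\bL$-module, $T_o\bN_I=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$, and the fixed vectors form the center of $\mathfrak l$. So the field generates a flow $(g,g')o\mapsto(g\exp(s\zeta),g')o$ with $\zeta$ in this center. In particular it is tangent to $\bT$, where it must be the gradient of $h|_\bT$. In logarithmic coordinates its real part is $(\nabla^2\psi)^{-1}\nabla h$. This is therefore a constant vector $Y\in\fz_I$, and $\nabla h=\nabla^2\psi\cdot Y$.

3) Let $f_i=e^{-w_{t_i}(\cdot+\xi_i)}$ and $f=e^{-w}$, extended by zero to $\fa$. Since $\la\beta,\xi_i\ra$ vanishes for $\beta\in\Phi_I^+$ and tends to infinity for the other positive roots, there are constants $\gamma_i>0$ with $f_i/\gamma_i\to f$ locally uniformly on $\fa$. By \eqref{reduced}, $f_i$ converges on $\fa_I$ to $e^h\pi(\nabla\psi)\det\nabla^2\psi$. This is not identically zero, because $\nabla\psi$ is a local diffeomorphism. So $\gamma_i\to\gamma>0$.

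The integrals of the $f_i$ are bounded by \eqref{reduced} and the bound on $h_t$. Thus $f$ is integrable and log-concave, and it tends to zero at infinity. Fix $p\in\fa_I$. On some large sphere centered at $p$ we then have $f_i\le f_i(p)/2$ for all large $i$. By log-concavity,
\begin{align}\label{decay}
f_i(x)\le Ce^{-\epsilon|x|}\quad\text{uniformly for large }i,
\end{align}
and the same bound holds for $f$.

For a continuous function $q$ on $\fa^*$, \eqref{reduced} and dominated convergence give
$$\int_{2P_+}q\,\pi\,dy=\int_\fa\big(q(\nabla\psi_{t_i})e^{-h_{t_i}}\big)(x+\xi_i)\,f_i(x)\,dx\ \longrightarrow\ \gamma\int_{\fa_I}q(\nabla\psi)e^{-h}f\,dx.$$
In view of 2), this says that $(\nabla\psi)_*\mu=\nu_Y$.

Finally, $\nabla\psi$ is a diffeomorphism of $\fa$ onto an open convex set, as for any function on $\fa$ with positive definite Hessian. Since $\psi$ is invariant under the reflections in $I$, the number $(\alpha,\nabla\psi(x))$ has the sign of $\la\alpha,x\ra$ for $\alpha\in I$. So $\nabla\psi(\fa_I)$ is also open and convex. Its closure is the support $2P_+$ of $\nu_Y$, hence it is the interior of $2P_+$.

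4) By \eqref{decay}, the maximum points $x_{t_i}-\xi_i$ of $f_i$ tend to the unique maximum point $x_\infty\in\fa_I$ of $f$. Near $x_\infty$ the Hessians of $w_{t_i}(\cdot+\xi_i)$ converge to $\nabla^2w>0$. Since $Y\in\fz_I$, we have $\nabla h=\nabla^2\psi\cdot Y=\nabla^2w\cdot Y$. Now \eqref{velocity} gives $\dot x_{t_i}\to Y$.
\end{proof}

\subsection{Uniqueness of the soliton}

Both lemmas below come from one formula. If $v$ is a smooth vector field on $\fa_I$, with $v\in L^2(\mu)$ and ${\rm div}\,v$ bounded below, then
\begin{align}\label{parts}
\int{\rm div}\,v\,d\mu=\int\la\nabla w,v\ra\,d\mu.
\end{align}

To see this, fix $p\in\fa_I$. Since $\psi$ is Lipschitz, for each $\beta\in\Phi_I^+$ we have
$$e^{-w(x)}\le C\tanh^2\la\beta,x\ra\,e^{-w(x+p)}\le C'\tanh^2\la\beta,x\ra\,e^{-\epsilon|x|}.$$
Hence $\nabla w\in L^2(\mu)$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The functions $\chi_k=\chi(|x|/k)\prod_{\alpha\in I}(1-\chi(k\la\alpha,x\ra))$ have compact support in $\fa_I$ and increase to $1$. The same bound gives $\int|\nabla\chi_k|^2d\mu\to0$. Formula \eqref{parts} holds for $\chi_kv$, and we let $k\to\infty$ by monotone convergence and the Cauchy-Schwarz inequality.

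\begin{lem}\label{barycenter}
We have $\nabla\mathcal H(Y)=\sum_{\alpha\in I}n_\alpha\alpha$ with all $n_\alpha>0$. Consequently $I$ and $Y$ determine each other.
\end{lem}

\begin{proof}
For constant $v$, \eqref{parts} gives $\int\nabla\psi\,d\mu=\int\nabla\log J_I\,d\mu$. Since $(\nabla\psi)_*\mu=\nu_Y$, this reads
$$\nabla\mathcal H(Y)=2\sum_{\beta\in\Phi_I^+}\beta\int(\coth\la\beta,x\ra-1)\,d\mu.$$
The integrals are positive, which proves the formula, and so $Y$ determines $I$. Conversely, the formula shows that $Y$ is a critical point of the strictly convex function $\mathcal H|_{\fz_I}$.
\end{proof}

\begin{lem}\label{unique}
Let $\psi^0$ and $\psi^1$ be limits as in Proposition \ref{limit}, for two sequences with the same $I$. Then $\psi^1(\cdot+b)-\psi^0$ is constant for some $b\in\fz_I$.
\end{lem}

\begin{proof}
By Lemma \ref{barycenter}, the two limits have the same $Y$. So $S=(\nabla\psi^1)^{-1}\circ\nabla\psi^0$ is a diffeomorphism of $\fa_I$ which carries $\mu^0$ to $\mu^1$. Its differential $DS=(\nabla^2\psi^1(S))^{-1}\nabla^2\psi^0$ is diagonalizable with positive eigenvalues.

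We may apply \eqref{parts} to $S-{\rm id}$ with the measure $\mu^0$, and to $S^{-1}-{\rm id}$ with the measure $\mu^1$. Transport the second identity by $S$ and add the two. The terms with $\nabla\psi^0=\nabla\psi^1(S)$ cancel, and we get
$$\int\big({\rm tr}\,DS+{\rm tr}\,(DS)^{-1}-2r\big)\,d\mu^0=\int\la\nabla\log J_I(Sx)-\nabla\log J_I(x),\,Sx-x\ra\,d\mu^0.$$
The right side is at most zero, by concavity of $\log J_I$. The integrand on the left is non-negative and vanishes only where $DS={\rm id}$. Hence $Sx=x+b$, and $b\in\fz_I$ because $S(\fa_I)=\fa_I$. This proves the claim on $\fa_I$. It extends to $\fa$ by continuity and invariance under the reflections in $I$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Every sequence of times tending to infinity has a subsequence as in Proposition \ref{limit}. By Lemma \ref{barycenter}, only finitely many vectors $Y$ arise. So the continuous path $\dot x_t$ approaches a finite set, and therefore converges. Thus $Y$, and with it $I$, is the same for all subsequences.

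Since $x_t\in\fa_+$ and $x_t/t\to Y$, we get $Y\in\overline{\fa_+}\cap\fz_I=\overline{C_I}$. By Lemma \ref{barycenter}, the linear form $\nabla\mathcal H(Y)$ is non-negative on $\overline{\fa_+}$ and vanishes at $Y$. So $Y$ is the unique minimum point of $\mathcal H$ on $\overline{\fa_+}$, and $I$ is as stated. This proves 1), and 4) is Corollary \ref{degeneration}.

Along each subsequence, $\xi_{t_i}-\xi_i={\rm pr}_I(x_{t_i}-\xi_i)$ converges. So we may take $\xi_i=\xi_{t_i}$ in Proposition \ref{key}. Then the minimum point of $w$ satisfies ${\rm pr}_I(x_\infty)=0$, which forces $b=0$ in Lemma \ref{unique}. Thus $\psi$, and hence $\omega$, does not depend on the subsequence. Call this soliton $\omega_{KS}$. It follows that $F_{\xi_t}^*\omega(t)\to\omega_{KS}$ as $t\to\infty$. The other claims in 2) hold because, along each subsequence, $\iota_i\circ F_{\xi_i}$ converges smoothly to a holomorphic embedding.

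The complement of $\iota_c^I(\bN_I)$ in $X_{\rm reg}$ is a proper analytic subset. It has real codimension at least $2$, so removing it does not change the metric completion. Now 3) follows from Theorem \ref{HT} and Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An invariant initial metric exists by averaging. For such a metric the theorem follows from Theorem \ref{explicit}, since rational points are dense in $C_I$. By Theorem \ref{indep}, every other initial metric has the same limit $M_\infty$.
\end{proof}

\begin{rem}\label{unperturbed}
If $Y\in C_I$, the degeneration induced by $Y$ itself has central fiber $M_\infty$, by Theorem \ref{explicit}. Otherwise $Y\in C_{I'}$ with $I'\supsetneq I$. The first step in the proof of Corollary \ref{degeneration} then shows that the central fiber contains the $n$-dimensional orbit $\bN_{I'}$. The stabilizers $\bH_{I'}$ and $\bH_I$ have unipotent radicals of different dimensions, so this fiber is not equivariantly isomorphic to $X_I$.

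The assumption $Y\ne0$ does not help to exclude this case. Indeed, if $Y\notin C_I$ for $M$, then the same is true for the product of $M$ with the blow-up of $\mathbb CP^2$ at a point, and for this product $Y\neq0$.
\end{rem}

\end{document}
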